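\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\emptyset\varnothing
\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}

\title[Internal graphs by spectral gap]{An elementary proof that graph products of hyperfinite II$_1$-factors remember their internal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caspers and Chen proved that the graph product $R_\Gamma$ of hyperfinite II$_1$-factors over an H-rigid graph $\Gamma$ determines the internal graph $\Int(\Gamma)$. They used an Akemann--Ostrand type theorem for graph products and the solution of the Peterson--Thom conjecture. We give a short proof that needs neither, and that quotes no solidity theorem. It consists of one spectral gap estimate, the normal form for graph products of groups, and the general properties of Popa's intertwining relation. The graphs may be infinite and need not be locally finite.
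\end{abstract}

\maketitle

\section{Introduction}

Graph products go back to Green's thesis \cite{Green} in the case of groups, and to M\l{}otkowski \cite{Mlot} and Caspers--Fima \cite{CF} in the case of operator algebras. One places an algebra at each vertex of a graph, and lets two of these algebras commute if their vertices are adjacent and be free otherwise. The basic rigidity question is how much of the graph can be read off from the resulting von Neumann algebra. For classes of non-amenable vertex factors this was studied in \cite{BCC,DV}.

Caspers and Chen \cite{CC} considered the graph product $R_\Gamma$ in which every vertex carries the hyperfinite II$_1$-factor $R$. The vertices with two non-adjacent neighbors span the internal graph $\Int(\Gamma)$. The main theorem of \cite{CC} states that $R_\Gamma\simeq R_\Lambda$ implies $\Int(\Gamma)\simeq\Int(\Lambda)$ when $\Gamma$ and $\Lambda$ are H-rigid. The difficulty is to embed, in Popa's sense, the algebra of an internal vertex of $\Gamma$ into that of an internal vertex of $\Lambda$. In \cite{CC} this takes two steps. First, \cite[Theorem I]{BCC}, which rests on condition strong (AO) and a nuclearity theorem for graph products, embeds it into the algebra of a subgraph with non-empty link. That subgraph is then shown to be an internal vertex. This second step uses control of quasi-normalizers in graph products, the isomorphism $R^{\ast n}\simeq\calL(\mathbb F_n)$, and the quasi-strong solidity of $\calL(\mathbb F_n)$, which was derived in \cite{HJK} from the random matrix solution of the Peterson--Thom conjecture.

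Horbez and Ioana \cite{HI} independently obtained a sharper invariant for finite graphs, as part of a general rigidity theory for graph products; they do not treat infinite graphs. More recently, Hoshino \cite{Hoshino} and Kunnawalkam Elayavalli--Yang \cite{KY} proved that graph products of biexact groups, respectively von Neumann algebras, are biexact relative to the links of the vertices. This gives another approach to the first of the two steps.

In this paper we replace both steps by one direct estimate. We show for an arbitrary graph that a subalgebra of $R_\Gamma$ commuting with two free Haar unitaries embeds into the algebra of the common link of two non-adjacent vertices (Theorem \ref{Thm=Solid}). In an H-rigid graph such a common link has at most one vertex, and the theorem of Caspers and Chen follows (Theorem \ref{Thm=Main}). Only one of the three conditions defining H-rigidity is needed. Beyond textbook material, we quote only Green's normal form theorem and the general facts on intertwining in Section \ref{Sect=Popa}.

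Our model is Popa's spectral gap proof of the solidity of free group factors \cite{PopaSolid}, and our deformation is a graph product variant of that of Ioana--Peterson--Popa \cite{IPP}. What we add is to run the spectral gap argument over a subgroup $K$ generated by finitely many \emph{finite} subgroups of the vertex groups. This is where hyperfiniteness is used, and it has two effects. The bimodules to be estimated come from double cosets with finite stabilizers, so they embed in the coarse bimodule by a formula. Also, $K$ has only finitely many elements of each length, so a bound on word length gives an embedding at once. Lemma \ref{Lem=Cosets} adapts the usual computation of intersections of parabolic subgroups, see \cite{AM} and, for bimodules, \cite{Structure}. The last step, from embeddings to a graph isomorphism, is the one in \cite{CC}.

\section{Preliminaries}

Von Neumann algebras come with a faithful normal tracial state $\tau$, subalgebras are unital, and $E_B$ is the trace preserving conditional expectation onto $B$. For a countable group $G$ we regard $G\subseteq\calL(G)\subseteq\ell^2(G)$ and write $x=\sum_g\widehat x(g)g$. For $X\subseteq G$ we let $P_X$ be the orthogonal projection onto $\ell^2(X)$.

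\subsection{Free Haar unitaries}
Unitaries $q_1,\dots,q_d$ are \textbf{free Haar unitaries} if every non-trivial reduced word in them and their inverses has trace zero. They satisfy the classical bound (cf.\ \cite{AO})
\begin{equation}\label{Eqn=Free}
\Vert q_1+\dots+q_d\Vert\leq 2\sqrt d.
\end{equation}
Indeed, we may take the $q_i$ to be the generators of $\mathbb F_d$ acting on $\ell^2(\mathbb F_d)$. The projections $p_i^\pm$ onto the words starting with $q_i^{\pm1}$ are mutually orthogonal, so $\sum_i p_i^+q_i$ and $\sum_i q_ip_i^-$ have norm at most $\sqrt d$. Now use that $q_i=p_i^+q_i+q_ip_i^-$.

\subsection{Popa's intertwining-by-bimodules}\label{Sect=Popa}
For von Neumann subalgebras $A,B\subseteq M$ we write $A\prec_M B$ if there is no net of unitaries $u_i\in A$ with
\begin{equation}\label{Eqn=Net}
\Vert E_B(xu_iy)\Vert_2\to0\qquad\text{for all }x,y\in M.
\end{equation}
By \cite[Theorem 2.1 and Corollary 2.3]{Popa} this means that a corner of $A$ embeds into $B$ inside $M$. The relation clearly persists when $A$ is made smaller. We use three standard properties.

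\begin{lemma}\label{Lem=Popa}
Let $A,B,C,B_1,\dots,B_n\subseteq M$ be von Neumann subalgebras.
\begin{enumerate}
\item If $A\not\prec_M B_j$ for all $j$, then one net satisfies \eqref{Eqn=Net} for all the $B_j$ simultaneously \cite[Remark 3.3]{Vaes}.
\item If $A\prec_M B$, then $B'\cap M\prec_M A'\cap M$ \cite[Lemma 3.5]{Vaes}.
\item If $A\prec_M B$, $B\prec_M C$ and $B'\cap M$ is a factor, then $A\prec_M C$ \cite[Lemma 3.7]{Vaes}, \cite[Lemma 2.4]{DHI}.
\end{enumerate}
\end{lemma}

\subsection{Simple graphs}
As in \cite{CC}, graphs are simple and have at most countably many vertices. We identify a set of vertices with the subgraph it induces. For $T\subseteq\Gamma$, the set $\Link(T)$ consists of the vertices adjacent to every vertex of $T$; in particular $\Link(\emptyset)=\Gamma$. A graph is \textbf{complete} if any two distinct vertices are adjacent. By a \textbf{non-adjacent pair} we mean two distinct vertices that are not adjacent.

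\subsection{Graph products}
The graph product $G$ of groups $G_v$, $v\in\Gamma$, is their free product modulo the relations $[G_v,G_w]=\{e\}$ for adjacent $v,w$. For $T\subseteq\Gamma$ we let $G_T$ be the subgroup generated by the $G_v$ with $v\in T$. It is the graph product over $T$.

A \textbf{syllable of type} $v$ is an element of $G_v\setminus\{e\}$, and a \textbf{word} is a finite sequence of syllables. Suppose that a word has two syllables of the same type $v$, and that all syllables between them have type in $\Link(v)$. Then we can \textbf{merge} the two: we put their product in the place of either one and delete the other, or delete both if the product is $e$. A word is \textbf{reduced} if no merge is possible. A \textbf{shuffle} interchanges two consecutive syllables of adjacent types. Green's normal form theorem \cite[Theorem 3.9]{Green} says that \emph{two reduced words represent the same element if and only if they differ by shuffles.}

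So the length of a reduced word for $g$, and the set $\supp(g)$ of types occurring in it, depend only on $g$. So does the sequence of its syllables of any one type, because shuffles do not change their order. A syllable is \textbf{initial} (\textbf{final}) if it can be shuffled to the front (the end). The initial syllables of a reduced word have pairwise adjacent types.

From now on every $G_v$ is the group $S_\infty$ of finitely supported permutations of $\mathbb N$. It is locally finite and icc, so $\calL(G_v)\simeq R$ and $R_\Gamma=\calL(G)$. We write $M=\calL(G)$ and $M_T=\calL(G_T)$. The next lemma is well known (see \cite{CF,BCC}), and we include a proof.

\begin{lemma}\label{Lem=Basic}
Let $T,U\subseteq\Gamma$.
\begin{enumerate}
\item $M_T$ is a factor and $M_T'\cap M=M_{\Link(T)}$.
\item If $M_T\prec_M M_U$, then $T\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in T$ and $g\notin G_{\Link(v)}$. We claim that $\{sgs^{-1}\mid s\in G_v\}$ is infinite. If $g\in G_v\times G_{\Link(v)}$, this holds because $G_v$ is icc. Otherwise write $g=ahb$ with $a,b\in G_v$ and $h$ shortest in $G_vgG_v$. For all but at most two $s$ the word $(sa)h(bs^{-1})$ is reduced, and its first syllable of type $v$ is $sa$. This proves the claim. Hence the Fourier coefficients of an element of $M_T'\cap M$ vanish outside $G_{\Link(T)}$, which gives the formula. Taking $T=\Gamma$ shows that $R_\Gamma$ is a factor for every graph $\Gamma$. So $M_T\simeq R_T$ is a factor.

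(2) Suppose that $v\in T\setminus U$. The retraction $G\to G_v$ kills $G_U$, so for $g,h\in G$ at most one $s\in G_v$ satisfies $gsh\in G_U$. By linearity and density, any sequence of distinct elements of $G_v$ satisfies \eqref{Eqn=Net} with $B=M_U$.
\end{proof}

\section{Spectral gap and relative solidity of $R_\Gamma$}

In this section $\Gamma$ is an arbitrary graph. Put $H_v=G_v\ast\langle a_v\rangle$ with $a_v$ of order two, and let $H$ be the graph product of the $H_v$. Then $G\subseteq H$, and killing all $a_v$ defines a retraction $\rho:H\to G$.

Take a finite set $\Gamma_0\subseteq\Gamma$ and finite subgroups $K_v\subseteq G_v$ for $v\in\Gamma_0$. We call the group $K$ that they generate a \textbf{truncation} of $G$. As $S_\infty$ is locally finite, each finite subset of $G$ lies in a truncation. Merging shows that all syllables of an element of $K$ lie in the finite set $\bigcup_vK_v$. In particular, $K_T:=K\cap G_T$ is finite whenever $T\cap\Gamma_0$ is complete. With a truncation we associate
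\[
\calT=\{\Link(\{v,w\})\mid v,w\in\Gamma_0\text{ a non-adjacent pair}\},
\qquad Y=\bigcup_{T\in\calT}KH_TK.
\]
Note that the family $\calT$ is finite.

\begin{lemma}\label{Lem=Cosets}
If $h\in H$ and $K\cap hKh^{-1}$ is infinite, then $h\in Y$.
\end{lemma}

\begin{proof}
We may assume that $h$ is shortest in $KhK$. Let $L=\Link(\supp(h))$, and let $C$ be the complete graph formed by the types of the initial syllables of $h$. We show that
\begin{equation}\label{Eqn=Stab}
K\cap hKh^{-1}\subseteq K_LK_C.
\end{equation}
This suffices. Indeed, $K_C$ is finite, so $K_L$ is infinite and $L\cap\Gamma_0$ contains a non-adjacent pair $v,w$. Then $\supp(h)\subseteq\Link(\{v,w\})$ and $h\in Y$.

Let $kh=hl$ with $k,l\in K$, and write $k,h,l$ as reduced words. As long as the word $kh$ is not reduced, merge a final syllable of $k$ into an initial syllable of $h$. By minimality the product is never $e$, so the types in $h$ do not change. Treat $hl$ in the same way. We arrive at two reduced words for the same element,
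\[
k'h_1=h_2l',
\]
where $k',l'\in K$, $k\in k'K_C$, and $h_1,h_2$ are shortest elements of $KhK$ with the same support as $h$.

The first syllable of $k'$ lies in $K$ and is an initial syllable of $h_2l'$. It cannot come from $h_2$, since deleting it would give a shorter element of $KhK$. So it comes from $l'$ and can be shuffled past all of $h_2$. Its type therefore lies in $L$. Cancel it on both sides and repeat. We find $k'\in K_L$, which proves \eqref{Eqn=Stab}.
\end{proof}

\begin{lemma}\label{Lem=Deform}
There are trace preserving embeddings $\theta_t:\calL(G)\to\calL(H)$, $0<t<\pi/2$, with the following properties.
\begin{enumerate}
\item $\lim_{t\to0}\Vert\theta_t(x)-x\Vert_2=0$ for every $x\in\calL(G)$.
\item For every $t$ and every truncation $K$ there is a finite set $F\subseteq K$ such that, with $X=\bigcup_{T\in\calT}FG_TF$,
\[
\Vert P_Y\theta_t(x)\Vert_2^2\leq\Vert P_Xx\Vert_2^2+\tfrac14\Vert x\Vert_2^2\qquad\text{for all }x\in\calL(G).
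\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the unitaries $z_v=\cos t+i(\sin t)a_v\in\calL(H_v)$. For $s\in G_v$ put
\[
\theta_t(s)=z_vsz_v^\ast=(\cos^2t)\,s+i(\sin t\cos t)(a_vs-sa_v)+(\sin^2t)\,a_vsa_v.
\]
Since $\calL(H_v)$ and $\calL(H_w)$ commute for adjacent $v,w$, this defines a homomorphism from $G$ to the unitary group of $\calL(H)$.

Let $g=s_1\cdots s_n$ be reduced, with $s_j$ of type $v_j$. Then $\theta_t(g)$ is a linear combination of the $4^n$ words
\[
\widetilde g=\widetilde s_1\cdots\widetilde s_n,\qquad
\widetilde s_j\in\{s_j,\ a_{v_j}s_j,\ s_ja_{v_j},\ a_{v_j}s_ja_{v_j}\}.
\]
These words are reduced and represent distinct elements of $\rho^{-1}(g)$. In particular $\tau(\theta_t(g))=0$ for $g\neq e$, so $\theta_t$ extends to a trace preserving embedding of $\calL(G)$. Property (1) is clear for $x\in G$ and follows in general by density.

The squared moduli of the coefficients of $\theta_t(g)$ form a probability distribution for $\widetilde g$. Under it the $\widetilde s_j$ are independent. Each equals $s_j$ with probability $r=\cos^4t<1$, and otherwise lies outside $G$. Since the sets $\rho^{-1}(g)$ are disjoint,
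\[
\Vert P_Y\theta_t(x)\Vert_2^2=\sum_{g\in G}|\widehat x(g)|^2\,\mathbb P(\widetilde g\in Y).
\]
Choose $m\geq1$ with $2|\Gamma_0|r^m\leq\frac14$. Let $F$ be the finite set of elements of $K$ that have fewer than $m$ syllables of each type. It remains to show that $\mathbb P(\widetilde g\in Y)\leq\frac14$ for $g\notin X$.

Suppose that $g\notin X$ and $\widetilde g\in KH_TK$ with $T\in\calT$. Write $\widetilde g=khl$ with $k,l\in K$ and $h\in H_T$ of least total length. The word $khl$ is reduced: a merge would shorten it, and would preserve its form if we put the product in $h$ whenever one of the two syllables lies there. As $g=k\rho(h)l\notin FG_TF$, one of $k,l$ is not in $F$. So for some $v\in\Gamma_0$ the element $g$ has at least $m$ syllables of type $v$, and either the first $m$ or the last $m$ of them are all unchanged in $\widetilde g$. Each of these $2|\Gamma_0|$ events has probability at most $r^m$.
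\end{proof}

\begin{theorem}\label{Thm=Solid}
Let $\Gamma$ be a graph and let $A\subseteq M=R_\Gamma$ be a von Neumann subalgebra such that $A'\cap M$ contains two free Haar unitaries. Then $A\prec_M M_{\Link(\{v,w\})}$ for some non-adjacent pair $v,w\in\Gamma$.
\end{theorem}

\begin{proof}
If $b,c\in A'\cap M$ are free Haar unitaries, then so are $q_i=b^icb^{-i}$, $1\leq i\leq64$. Choose a truncation $K$ so large and $t$ so small that the contractions $x_i=E_{\calL(K)}(q_i)$ satisfy
\begin{equation}\label{Eqn=Close}
\Vert x_i-\theta_t(q_i)\Vert_2\leq\tfrac18,\qquad1\leq i\leq64.
\end{equation}
Define an operator on $\ell^2(H)$ by $\Phi\xi=\frac1{64}\sum_ix_i\xi x_i^\ast$. It preserves each of the subspaces $\ell^2(KhK)$, and hence commutes with $P_Y$.

\medskip
\noindent\textbf{Claim:} $\Vert\Phi(1-P_Y)\Vert\leq\frac14$.

\begin{proof}[Proof of the claim]
The operators $\xi\otimes\eta\mapsto q_i\xi\otimes\eta q_i^\ast$ on $\ell^2(G)\otimes\ell^2(G)$ are free Haar unitaries in $M\overline\otimes M^{\mathrm{op}}$. By \eqref{Eqn=Free} their average has norm at most $\frac14$. The same then holds for its compression to $\ell^2(K)\otimes\ell^2(K)$, which is
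\[
\Psi:\xi\otimes\eta\mapsto\frac1{64}\sum_ix_i\xi\otimes\eta x_i^\ast.
\]
Let $h\in H\setminus Y$. By Lemma \ref{Lem=Cosets} the number $n=|K\cap hKh^{-1}|$ is finite, so
\[
V:\ell^2(KhK)\to\ell^2(K)\otimes\ell^2(K),\qquad
Vg=n^{-1/2}\sum_{k,l\in K,\ khl=g}k\otimes l,
\]
is an isometry. It carries left and right multiplication by $K$, and hence by $\calL(K)$, to left multiplication on the first leg and right multiplication on the second. Thus $V\Phi=\Psi V$, and $\Phi$ has norm at most $\frac14$ on $\ell^2(KhK)$.
\end{proof}

Let $u\in A$ be a unitary. The unitary $\xi=\theta_t(u)$ satisfies $\theta_t(q_i)\xi\theta_t(q_i)^\ast=\xi$, so \eqref{Eqn=Close} gives $\Vert\xi-\Phi\xi\Vert_2\leq\frac14$. By the claim,
\[
\Vert(1-P_Y)\xi\Vert_2\leq\Vert\xi-\Phi\xi\Vert_2+\Vert\Phi(1-P_Y)\xi\Vert_2\leq\tfrac12.
\]
Hence $\Vert P_Y\theta_t(u)\Vert_2^2\geq\frac34$. With $F$ and $X$ as in Lemma \ref{Lem=Deform}(2), we obtain
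\[
\frac12\leq\Vert P_Xu\Vert_2^2\leq\sum_{T\in\calT}\ \sum_{k,l\in F}\Vert E_{M_T}(k^{-1}ul^{-1})\Vert_2^2.
\]
The finite sets $\calT$ and $F$ do not depend on $u$. By Lemma \ref{Lem=Popa}(1), $A\prec_M M_T$ for some $T\in\calT$.
\end{proof}

\section{Main theorem}

\subsection{H-rigid graphs}
We recall the terminology of \cite[Section 4.1]{CC}.

\begin{definition}\label{Dfn=HRigid}
A non-empty set $T\subseteq\Gamma$ is \textbf{internal} if $\Link(T)$ contains a non-adjacent pair. The \textbf{internal graph} $\Int(\Gamma)$ is the subgraph induced by the vertices $v$ for which $\{v\}$ is internal. The graph $\Gamma$ is \textbf{H-rigid} if
\begin{enumerate}
\item each vertex has finitely many neighbors;
\item each internal set consists of a single vertex;
\item each non-empty finite subgraph with non-empty link is a disjoint union of complete graphs.
\end{enumerate}
\end{definition}

We shall use only condition (2), and we do not assume that $\Gamma$ is connected.

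\begin{example}\label{Ex=Graphs}
Condition (2) holds if any two distinct vertices have at most one common neighbor. This covers all trees, in particular the lines $l_n$ with $n$ vertices, and the cycles $\mathbb Z_n$ with $n\geq5$.
\end{example}

\subsection{Graph products over H-rigid graphs}
Suppose that $R_\Gamma\simeq R_\Lambda$. We identify the two factors and call the result $M$; their traces agree by uniqueness. For $T\subseteq\Gamma$ and $U\subseteq\Lambda$ we denote the corresponding subalgebras of $M$ by $M_T$ and $N_U$. By Lemma \ref{Lem=Basic}(1) their relative commutants are factors. So by Lemma \ref{Lem=Popa}(3) the relation $\prec_M$ is transitive among these subalgebras.

The following contains \cite[Theorem 4.9]{CC}, without its assumptions on $\Lambda$.

\begin{theorem}\label{Thm=Embed}
Let $\Gamma$ and $\Lambda$ be graphs with $R_\Gamma\simeq R_\Lambda$. For each internal set $T\subseteq\Gamma$ there is an internal set $U\subseteq\Lambda$ with $M_T\prec_M N_U$.
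\end{theorem}

\begin{proof}
Take a non-adjacent pair $v,v'\in\Link(T)$. Haar unitaries in $M_v$ and $M_{v'}$ are free and commute with $M_T$. Theorem \ref{Thm=Solid}, applied to $\Lambda$, gives a non-adjacent pair $w,w'\in\Lambda$ such that $M_T\prec_M N_U$ for $U=\Link(\{w,w'\})$. The set $U$ is not empty, because $M_T\not\prec_M M_\emptyset=\mathbb C$ by Lemma \ref{Lem=Basic}(2). Since $w,w'\in\Link(U)$, it is internal.
\end{proof}

We can now prove \cite[Theorem 4.10]{CC}.

\begin{theorem}\label{Thm=Main}
Let $\Gamma$ and $\Lambda$ be H-rigid graphs or, more generally, graphs in which each internal set is a single vertex. If $R_\Gamma\simeq R_\Lambda$, then $\Int(\Gamma)\simeq\Int(\Lambda)$.
\end{theorem}

\begin{proof}
Theorem \ref{Thm=Embed} provides maps $\alpha:\Int(\Gamma)\to\Int(\Lambda)$ and $\beta:\Int(\Lambda)\to\Int(\Gamma)$ with $M_v\prec_M N_{\alpha(v)}$ and $N_w\prec_M M_{\beta(w)}$. By transitivity $M_v\prec_M M_{\beta(\alpha(v))}$, so $\beta(\alpha(v))=v$ by Lemma \ref{Lem=Basic}(2). By symmetry $\alpha$ and $\beta$ are mutually inverse. In particular $N_{\alpha(v)}\prec_M M_v$ for all $v\in\Int(\Gamma)$. Taking relative commutants gives $M_{\Link(v)}\prec_M N_{\Link(\alpha(v))}$, by Lemmas \ref{Lem=Popa}(2) and \ref{Lem=Basic}(1).

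Now let $v,v'\in\Int(\Gamma)$ be adjacent. Then
\[
N_{\alpha(v')}\prec_M M_{v'}\subseteq M_{\Link(v)}\prec_M N_{\Link(\alpha(v))}.
\]
Transitivity and Lemma \ref{Lem=Basic}(2) give $\alpha(v')\in\Link(\alpha(v))$. Thus $\alpha$ maps edges to edges, and by symmetry so does its inverse.
\end{proof}

The classification of lines, cycles and trees follows as in \cite{CC}. Vertices of infinite degree are now allowed.

\begin{corollary}
Let each of $\Gamma$ and $\Lambda$ be a finite line $l_n$ with $n\geq2$, a cycle $\mathbb Z_n$ with $n\geq5$, or a tree in which every vertex has at least two neighbors. If $R_\Gamma\simeq R_\Lambda$, then $\Gamma\simeq\Lambda$.
\end{corollary}

\begin{proof}
Theorem \ref{Thm=Main} applies by Example \ref{Ex=Graphs}. The internal graph of $l_n$ is a line with $n-2$ vertices. The other graphs in the list equal their internal graphs and are not finite lines.
\end{proof}

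\end{document}
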